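\documentclass[aps,pra,onecolumn,notitlepage,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\per}{\eta_{\mathrm{per}}}

\begin{document}

\title{Optimality of periodic control in the Markovian theory of dynamical decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Markovian relaxation rate of a periodically kicked two-level system is the lowest rate attainable by any pulse sequence. The results hold for longitudinal coupling to every bath whose spectral density is a mixture of Lorentzians, at any ratio of the pulse spacing to the bath memory time. If the mean pulse rate and the largest flip angle $\theta$ are limited, equidistant kicks about a fixed axis are optimal if and only if $\theta\geq 90^\circ$. If the mean flip angle is limited instead of the largest one, they are optimal for all such baths if and only if $\theta\geq\theta_c\approx145.87^\circ$. If only the pulse area per unit time is limited, $\pi$ pulses are never optimal, and no control improves on a periodic train of $144^\circ$ pulses by more than one percent.
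\end{abstract}

\maketitle

\section{Introduction}

Trains of equidistant $\pi$ pulses have been used to protect spin coherence since the early days of nuclear magnetic resonance (NMR) \cite{CP,MG}. They later entered quantum information as ``bang-bang'' control \cite{VL}. Szczygielski and Alicki \cite{SA} described such control by a Floquet--Markov master equation. For a two-level system (TLS), a Lorentzian spectral density $\gamma(\omega)$ with memory time $\tau$, and $\pi$ pulses of period $T$, they obtained a relaxation rate proportional to
\begin{equation}\label{SA}
\gamma(0)\left(1-\frac{2\tau}{T}\tanh\frac{T}{2\tau}\right).
\end{equation}
The same expression occurs in the theory of chemical exchange \cite{LM}. Rates for periodic trains with other flip angles are known from pulsed spin locking \cite{RBE} and from impulsive phase modulation \cite{KK}.

Such formulas evaluate a given sequence but do not say whether another one would do better. Most work on that question concerns $\pi$ pulses. Unequal spacings help against baths with a hard cutoff \cite{Uhrig}, within limits set by the minimal pulse separation \cite{KEV}. The scaling of the pulse number with the order of decoupling at weak coupling was studied recently in Ref.~\cite{KM}. For soft cutoffs the Carr--Purcell--Meiboom--Gill sequence performs very well \cite{Cyw,WL}, and Chen and Liu \cite{CL} proved that it is the best $\pi$-pulse sequence for telegraph-like noise at short times. At long times, placing $\pi$ pulses amounts to placing domain walls in a long-range antiferromagnet, and equal spacing follows from the reflection positivity method of Giuliani, Lebowitz and Lieb \cite{GLL}. The reflection used there reverses the spin, which is not an admissible operation when the pulses are weaker than $\pi$. For general control fields, Euler--Lagrange equations have been derived under an energy constraint and solved numerically \cite{GKL,CBK}. These are necessary conditions only.

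The purpose of this paper is to turn the Markovian rate formula into a sharp bound for sequences with arbitrary times, axes and flip angles. The main result is the inequality
\begin{equation}\label{main}
\eta\;\geq\;\per(\theta,T)\equiv\int 2\tau\left[1-\frac{\tau}{T}\,
\frac{(1-\cos\theta)\sinh(T/\tau)}{\cosh(T/\tau)-\cos\theta}\right]\nu(d\tau).
\end{equation}
Here $\nu$ is the distribution of bath memory times, and $\eta$ is the relaxation rate under any sequence with mean pulse rate at most $1/T$ and flip angles at most $\theta$. The right-hand side is the rate for periodic kicks, with Eq.~\eqref{SA} as a special case. We prove that \eqref{main} holds precisely for $\theta\geq\pi/2$. We also find the sharp threshold above which it suffices to limit the \emph{mean} flip angle, and we apply both results to control with a limited pulse area. The formula for $\per$ is elementary and is not claimed as new. To our knowledge, the inequality for $\theta<\pi$ and the two thresholds are.

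\section{Open system with pulsed control}

In this section we define the relaxation rate for an arbitrary sequence, evaluate it for periodic kicks, and describe the method that gives lower bounds. We put $\hbar=1$.

\subsection{Relaxation rate}

The TLS is coupled to a stationary bath by $H_{\mathrm{int}}=\sigma^3\otimes R$, with $\langle R\rangle_B=0$. Its Hamiltonian in the rotating frame is
\begin{equation}\label{H}
H(t)=\frac{\Delta(t)}{2}\sigma^3+\frac12\sum_k\theta_k\,\vec e_k\cdot\vec\sigma\,\delta(t-t_k).
\end{equation}
The detuning $\Delta(t)$, the unit vectors $\vec e_k$, the flip angles $\theta_k\in[0,\pi]$ and the times $0<t_1\leq t_2\leq\dots$ are arbitrary. Simultaneous kicks act in the order of their labels. We write $N(t)<\infty$ for the number of kicks up to time $t$, and $A(t)=\sum_{t_k\leq t}\theta_k$ for their area. In the Heisenberg picture with respect to $H(t)$ one has $\sigma^3(t)=\vec n(t)\cdot\vec\sigma$. The unit vector $\vec n$ is constant between kicks and turns by at most $\theta_k$ at the $k$th kick.

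We assume that the symmetrized bath correlation function is completely monotone,
\begin{equation}\label{bath}
C(t)\equiv\Re\langle R(t)R\rangle_B=\int e^{-|t|/\tau}\,\nu(d\tau),\qquad \gamma(0)=\int2\tau\,\nu(d\tau)<\infty ,
\end{equation}
where $\nu\neq0$ is a finite positive measure on $(0,\infty)$. This class contains the Lorentzian bath of Ref.~\cite{SA}, multisite exchange obeying detailed balance, and $1/f$ noise produced by an ensemble of fluctuators.

To first order in the coupling, the interaction-picture propagator is $1-i\sum_j\sigma^j\otimes\int_0^tn_j(t')R(t')dt'$. The total probability of a Pauli error is therefore, to second order,
\begin{equation}\label{I}
I(t)=\int_0^t\!\!\int_0^tC(t'-t'')\,\vec n(t')\cdot\vec n(t'')\,dt'dt'' ,
\end{equation}
and we define the \emph{relaxation rate} by $\eta=\liminf_{t\to\infty}I(t)/t$. For periodic control, Floquet theory gives $\vec n(t)=\sum_\omega\vec n_\omega e^{i\omega t}$. Hence $\eta=\sum_\omega\gamma(\omega)|\vec n_\omega|^2=-\frac14\operatorname{Tr}\mathcal L$, where $\mathcal L$ is the Floquet--Markov generator with jump operators $\vec n_\omega\cdot\vec\sigma$. Thus $4\eta$ is the sum of the three decay rates of the Bloch vector, as in Ref.~\cite{SA}.

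Each exponential in \eqref{bath} contributes a nonnegative term to $I(t)$. By Fatou's lemma, lower bounds on $\eta$ proved for single exponentials can be integrated over $\nu$. Unless $\tau$ or $\nu$ is displayed, we therefore take $C(t)=e^{-|t|}$. Units are restored by $I_\tau(t)=\tau^2I(t/\tau)$, with the kick times rescaled accordingly.

\subsection{Memory vector and periodic kicking}

Let $\vec x(t)=\int_0^te^{-(t-t')}\vec n(t')dt'$, so that $\dot{\vec x}=\vec n-\vec x$ and $r\equiv|\vec x|<1$. Put
\begin{equation}
a=\vec x\cdot\vec n,\qquad b=|\vec x-a\vec n|,\qquad z=a+ib=re^{i\psi},\qquad 0\leq\psi\leq\pi .
\end{equation}
Between kicks $\dot z=1-z$, and $\psi$ does not increase. A kick preserves $r$ and, by the triangle inequality on the sphere, changes $\psi$ by at most $\theta_k$. These are Bloch equations with equal relaxation times; a similar planar picture is used in the optimal control of relaxing spins \cite{Lapert}. Since $r\dot r=a-r^2$,
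\begin{equation}\label{Ir}
\frac12I(t)=\int_0^ta\,dt'=\int_0^tr^2dt'+\frac12r(t)^2 .
\end{equation}

For $\Delta=0$ and kicks of angle $\theta$ about the first axis at times $kT$, the motion is planar. With $b$ taken as a signed component, a kick is the map $z\mapsto e^{i\theta}z$. The value just before a kick then converges to $z_0=(1-e^{-T})/(1-e^{-T+i\theta})$. The integral of $1-a=\dot a$ between two kicks converges to $\Re[(1-e^{i\theta})z_0]$, which equals
\begin{equation}\label{g}
g(\theta,T)=\frac{(1-\cos\theta)\sinh T}{\cosh T-\cos\theta}
=\frac{2\tanh(T/2)}{1+\tanh^2(T/2)\cot^2(\theta/2)} .
\end{equation}
The rate is $2(1-g/T)$, and restoring units gives the function $\per$ of Eq.~\eqref{main}.

We shall use the coefficients of the tangent plane to $g$,
\begin{equation}\label{tangent}
\mu=\partial_\theta g,\qquad \epsilon=\partial_Tg,\qquad \kappa=g-\mu\theta-\epsilon T ,
\end{equation}
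and the angles $\theta_b\approx133.56^\circ$ and $\theta_c\approx145.87^\circ$, which are the unique roots in $(0,\pi)$ of
\begin{equation}\label{angles}
\tan\frac{\theta_b}{2}=\theta_b,\qquad \tan\frac{\theta_c}{2}+\sin\theta_c=\frac{3\theta_c}{2}.
\end{equation}
The first is familiar from the Goemans--Williamson algorithm \cite{GW}. The following properties, for $0<\theta\leq\pi$ and $T>0$, are proved in the Appendix.
\begin{enumerate}
\item[(i)] $\mu\geq0$. For $\theta\geq\pi/2$, $g$ is concave in $T$ and $0<\epsilon<1$.
\item[(ii)] $g$ is jointly concave in the strip $2\pi/3\leq\theta\leq\pi$.
\item[(iii)] $\kappa<0$ for $\theta\leq\theta_b$, and $\kappa>0$ for $\theta\geq\theta_c$. For each $\theta<\theta_c$, $\kappa<0$ if $T$ is small enough.
\end{enumerate}

\subsection{Lower bounds from storage functions}

We use the verification argument of dynamic programming, in the form of a dissipation inequality \cite{Willems}. Fix $0<\epsilon<1$ and put $\ell=\sqrt{1-\epsilon}$. Let $K\geq0$ be a nondecreasing function on $[0,\pi]$. Suppose that $u$ is a bounded function on the half-disk $r\leq\ell$ such that:
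\begin{enumerate}
\item[(a)] $u$ is nondecreasing in $\psi$ at fixed $r$;
\item[(b)] $u(z(t))+\int^t(\ell^2-r^2)dt'$ does not increase during free motion in the half-disk;
\item[(c)] $u(re^{i(\psi+\vartheta)})-u(re^{i\psi})\leq K(\vartheta)$ whenever $0\leq\psi\leq\psi+\vartheta\leq\pi$.
\end{enumerate}
Extend $u$ to $r>\ell$ by $u(re^{i\psi})=u(\ell e^{i\psi})$. Conditions (a) and (c) remain true. So does (b), because $\psi$ does not increase and $\ell^2-r^2<0$ there. By (a) and (c), the $k$th kick raises $u$ by at most $K(\theta_k)$, whatever its axis. Summing over kicks and free segments, and using \eqref{Ir}, we obtain
\begin{equation}\label{master}
\frac12I(t)\geq(1-\epsilon)t-\sum_{t_k\leq t}K(\theta_k)-K_0,\qquad K_0=u(0)-\inf\left(u+\frac{r^2}{2}\right).
\end{equation}
The constant $K_0$ does not depend on the sequence.

To construct $u$ we need coordinates adapted to free motion. Write $1-z=(q-s)(q-ip)$, where $p\geq0$, $q=\sqrt{1-p^2}$ and $q-s=|1-z|$. Then $z=(q-ip)(s+ip)$, so
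\begin{equation}\label{coord}
r^2=p^2+s^2,\qquad a=p^2+qs,\qquad b=p(q-s),\qquad \psi=\frac\pi2-\alpha-\arcsin p ,
\end{equation}
where $\alpha=\arcsin(s/r)$, with $\alpha=0$ at the origin. During free motion $p$ is constant and $\dot s=q-s$. The half-disk is described by $|s|\leq S$, where $S^2=\ell^2-p^2=q^2-\epsilon$. Differentiating $|1-z|^2=1-2a+r^2$ and $p=b/|1-z|$ gives
\begin{equation}\label{deriv}
\partial_\psi|1-z|=p,\quad \partial_\psi p=\frac{qs}{q-s},\quad \partial_\psi s=-\frac{pq}{q-s},\qquad
r\partial_r|1-z|=-s,\quad r\partial_rp=\frac{pq}{q-s}.
\end{equation}

\section{Examples of optimal ``bang-bang'' control}

We now consider three ways of limiting the control. In each of them the bath is an arbitrary member of the class \eqref{bath}.

\subsection{Example 1: Limited flip angle}

Suppose that
\begin{equation}\label{c1}
\limsup_{t\to\infty}\frac{N(t)}{t}\leq\frac1T,\qquad \theta_k\leq\theta\quad\text{for all }k .
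\end{equation}
\emph{If $\pi/2\leq\theta\leq\pi$, every such sequence obeys $\eta\geq\per(\theta,T)$. If $0<\theta<\pi/2$, periodic kicks are not optimal for any $T$ or any bath in the class.}

To prove this we construct a storage function with
\begin{equation}\label{G}
K(\vartheta)=G\bigl(\max\{\vartheta,\pi/2\}\bigr),\qquad G(\vartheta)=\sup_{T'>0}\bigl[g(\vartheta,T')-\epsilon T'\bigr].
\end{equation}
The function $G$ is nonnegative, and it is nondecreasing by (i).

\subsubsection{Storage function}

Divide the half-disk by the line through $z=1$ and $z=i\ell$. Region I is given by $p\leq\ell q$, or equivalently $b\leq\ell(1-a)$. It contains all points with $a\leq0$ and all points near the origin. Region II is given by $p\geq\ell q$. We set
\begin{equation}\label{u1}
u=-a-\frac{r^2}{2}-\epsilon\ln|1-z|+f(p),
\end{equation}
where $f$ is the continuous function with
\begin{equation}
f(p)=-\frac\epsilon2\ln(1-2p^2)\quad\text{in I},\qquad f'(p)=2p\left(1+\frac Sq\right)\quad\text{in II}.
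\end{equation}
During free motion $\dot u=-(1-a)-(a-r^2)+\epsilon=r^2-\ell^2$, so (b) holds. In region I,
\begin{equation}\label{uI}
u=-a-\frac{r^2}{2}-\frac\epsilon2\ln Q,\qquad Q\equiv\Re\bigl[(1-z)^2\bigr]=(1-a)^2-b^2\geq\epsilon(1-a)^2>0 .
\end{equation}
Using \eqref{uI} in region I and \eqref{deriv} in region II, we find
\begin{equation}
\partial_\psi u=b\left[1-\frac{\epsilon(1-2a)}{Q}\right]\geq0\quad\text{in I},\qquad
\partial_\psi u=\frac{p\,(S+s)^2}{q-s}\geq0\quad\text{in II}.
\end{equation}
This proves (a). Moreover $u(0)=0$, and comparison with the value at $\psi=0$ gives $u+r^2/2\geq-r-\epsilon\ln(1-r)\geq-1$. Hence $K_0\leq1$.

\subsubsection{Estimate for a single kick}

By (a), it suffices to prove (c) for $\vartheta\geq\pi/2$, since a shorter interval of $\psi$ can be enlarged inside $[0,\pi]$. Let $z_+=e^{i\vartheta}z_-$ be the end point of the rotation. Then $a_+\leq0$, so $z_+$ lies in region I.

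Suppose first that $z_-$ also lies in region I. By \eqref{uI},
\begin{equation}\label{jump}
u(z_+)-u(z_-)=(a_--a_+)-\epsilon T',\qquad T'=\frac12\ln\frac{Q_+}{Q_-}.
\end{equation}
Put $B=1-a_+-a_-$ and $M=\Re[(1-z_+)(1-z_-)]$. The relations $Q=1-2a+2a^2-r^2$ and $z_+^2+z_-^2=2z_+z_-\cos\vartheta$ give, respectively,
\begin{equation}\label{ident}
Q_+-Q_-=2B(a_--a_+),\qquad Q_++Q_--2M\cos\vartheta=2B(1-\cos\vartheta).
\end{equation}
The numbers $1-a\pm b$ are positive in region I. The inequality between arithmetic and geometric means therefore yields
\begin{equation}
M=\tfrac12(1-a_+-b_+)(1-a_-+b_-)+\tfrac12(1-a_++b_+)(1-a_--b_-)\geq\sqrt{Q_+Q_-}.
\end{equation}
Now we use $\cos\vartheta\leq0$. The second identity in \eqref{ident} shows that $B>0$, and the first then shows that $T'\geq0$. Their quotient gives
\begin{equation}\label{key}
a_--a_+=\frac{(1-\cos\vartheta)(Q_+-Q_-)}{Q_++Q_--2M\cos\vartheta}
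\leq\frac{(1-\cos\vartheta)(Q_+-Q_-)}{Q_++Q_--2\sqrt{Q_+Q_-}\cos\vartheta}=g(\vartheta,T').
\end{equation}
Thus the kick achieves no more than one kick of a periodic train with period $T'$, and \eqref{jump} is at most $G(\vartheta)$.

Suppose next that $z_-$ lies in region II. We show that $u(z_+)-u(z_-)$ does not decrease when $r$ is reduced at fixed angles. At $z_+$, Eq.~\eqref{uI} gives
\begin{equation}
r\partial_ru-\frac{\ell(\ell^2-r^2)}{1+\ell}=-\frac12\sum_{\xi=a\pm b}\frac{(\ell-\xi)(\ell+\xi)^2}{(1+\ell)(1-\xi)}\leq0 ,
\end{equation}
because $a\pm b\leq\ell$ there. At $z_-$, Eqs.~\eqref{coord}, \eqref{deriv} and \eqref{u1} give $(q-s)\,r\partial_ru=(S+s)[2p^2-s(S-s)]$. Since $\ell^2-r^2=S^2-s^2$, it follows that
\begin{equation}
r\partial_ru-\frac{\ell(\ell^2-r^2)}{1+\ell}=\frac{S+s}{q-s}\left[2p^2-\frac{(S-s)(s+\ell q)}{1+\ell}\right]\geq0 .
\end{equation}
Indeed, in region II one has $\ell q\leq p$ and $S^2\leq\ell^2-\ell^2q^2\leq p^2$, so $(S-s)(s+\ell q)\leq(S+\ell q)^2/4\leq p^2$. We may therefore reduce $r$ until $z_-$ reaches region I, where the estimate is already proved. This completes the proof of (c).

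\subsubsection{Optimal rate and the threshold}

Let $\theta\geq\pi/2$ and choose $\epsilon=\partial_Tg(\theta,T)$. By (i), $G(\theta)=g(\theta,T)-\epsilon T$. Under the conditions \eqref{c1}, Eq.~\eqref{master} gives
\begin{equation}
\frac\eta2\geq1-\epsilon-\frac{G(\theta)}{T}=1-\frac{g(\theta,T)}{T}.
\end{equation}
Restoring $\tau$ and integrating over $\nu$ proves \eqref{main}. The same calculation gives a bound at finite times. Whenever $N(t)\leq t/T$,
\begin{equation}\label{finite}
I(t)\geq\per(\theta,T)\,t-2\int\tau^2\nu(d\tau).
\end{equation}

For $\theta<\pi/2$, apply the kicks in simultaneous pairs. This respects \eqref{c1} and produces the rate $\per(2\theta,2T)$. From \eqref{g},
\begin{equation}
\frac{g(2\theta,2T)}{2g(\theta,T)}=1+\frac{\cos\theta\,(\cosh T-1)}{\cosh T+\cos\theta}>1 .
\end{equation}
Pairing therefore lowers the contribution of every memory time, and the threshold $\pi/2$ is sharp. At the threshold the two arrangements tie, $\per(\pi/2,T)=\per(\pi,2T)$.

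\subsection{Example 2: Limited mean flip angle}

We now allow strong and weak pulses to be mixed freely, and require only
\begin{equation}\label{c2}
\limsup_{t\to\infty}\frac{N(t)}{t}\leq\frac1T,\qquad \limsup_{t\to\infty}\frac{A(t)}{t}\leq\frac\theta T .
\end{equation}
\emph{If $\theta_c\leq\theta\leq\pi$, every such sequence obeys $\eta\geq\per(\theta,T)$. If $0<\theta<\theta_c$, this fails for every Lorentzian bath with sufficiently large $\tau/T$.}

\subsubsection{Tangent plane}

For the moment let $\theta\geq2\pi/3$. Take $\mu,\epsilon,\kappa$ from \eqref{tangent} at the point $(\theta,T)$. Then, whatever the sign of $\kappa$,
\begin{equation}\label{Ghat}
G(\vartheta)\leq\hat G(\vartheta)\equiv\mu\vartheta+\kappa\,\varphi(\vartheta),\qquad
\varphi(\vartheta)=\min\left\{1,\frac{3\vartheta}{2\pi}\right\},\qquad 0\leq\vartheta\leq\pi .
\end{equation}
For $\vartheta\geq2\pi/3$ this follows from (ii). For smaller positive $\vartheta$ we use
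\begin{equation}\label{ray}
\frac{d}{d\lambda}\,\frac{g(\lambda\vartheta,\lambda T')}{\lambda}=-\frac{\kappa(\lambda\vartheta,\lambda T')}{\lambda^2},
\end{equation}
which is positive for $\lambda\vartheta\leq2\pi/3$ by (iii). With $\lambda=2\pi/(3\vartheta)$ we get $g(\vartheta,T')\leq g(\lambda\vartheta,\lambda T')/\lambda\leq\mu\vartheta+\epsilon T'+\kappa/\lambda$, as required.

\subsubsection{Storage function}

Assume in addition that $\kappa\geq0$. We construct a storage function with $K(\vartheta)=\kappa+\mu\vartheta$. The slope of $\hat G$ lies between $\mu$ and $\mu_1=\mu+3\kappa/(2\pi)$. Define
\begin{equation}
W(p,s)=qs-\epsilon\artanh\frac sq,\qquad Z(r)=\frac{r^2}{2}+\frac\epsilon2\ln(1-r^2).
\end{equation}
Since $q^2-s^2=1-r^2$, during free motion $d(W+Z)/dt=\ell^2-r^2$. For $s>0$ the second form of \eqref{g} gives $g\bigl(2\alpha,2\artanh(s/q)\bigr)=2qs$. Hence \eqref{Ghat} implies
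\begin{equation}\label{Wb}
W(p,s)\leq\tfrac12\hat G(2\alpha),\qquad pS^2/q\leq\mu_1 .
\end{equation}
The second inequality follows from the first on dividing by $\alpha$ and letting $s\to0$. For $s\geq0$ put
\begin{equation}\label{V}
V(p,s)=\max_{r\leq r'\leq\ell}\left[W(p,s')-W(p,s)-\tfrac12\hat G(2\alpha')\right],
\end{equation}
where $s'=\sqrt{r'^2-p^2}\in[s,S]$ and $\alpha'$ is the value of $\alpha$ at $(p,s')$. By \eqref{Wb}, $V(p,0)=0$. We extend $V$ as an odd function of $s$ and set
\begin{equation}
u=V(p,s)-\mu\arcsin p-Z(r).
\end{equation}

For $s\geq0$, the sum $V+W$ is a maximum over an interval that shrinks as $s$ grows. Being odd, it is nonincreasing on all of $[-S,S]$. This proves (b).

At fixed $r$ and $r'$, the bracket in \eqref{V} is absolutely continuous in $p$, with derivative
\begin{equation}
\frac pq\left(\frac1s-\frac1{s'}\right)(S^2-ss')+\frac{\hat G'(2\alpha')}{s'} .
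\end{equation}
We have $s\leq s'\leq S<q$. By \eqref{Wb}, the first term lies between $0$ and $\mu_1(1/s-1/s')$. The second lies between $\mu/q$ and $\mu_1/s'$. Bounds on increments are preserved on taking the maximum over $r'$. Therefore, at fixed $r$ and for $s>0$,
\begin{equation}\label{Vp}
\frac\mu q\leq\frac{dV}{dp}\leq\frac{\mu_1}{s}\qquad\text{almost everywhere}.
\end{equation}
By \eqref{deriv}, $p$ increases with $\psi$ for $s>0$ and decreases for $s<0$. The lower bound in \eqref{Vp} and the oddness of $V$ thus give (a).

Under a rotation by $\vartheta$, the angle $\alpha$ decreases from $\alpha_-$ to $\alpha_+$. By \eqref{coord},
\begin{equation}
u_+-u_-=\mu\vartheta+\bigl[V_+-V_--\mu(\alpha_--\alpha_+)\bigr].
\end{equation}
If $\alpha_\pm$ have the same sign, \eqref{Vp} and $|d\alpha|=|dp/s|$ bound the bracket by $(\mu_1-\mu)\pi/2\leq\kappa$. If $\alpha_+\leq0\leq\alpha_-$, the choice $r'=r$ in \eqref{V} gives $-V_-\leq\mu\alpha_-+\kappa/2$ and $V_+\leq-\mu\alpha_++\kappa/2$. The bracket is again at most $\kappa$, which proves (c).

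\subsubsection{Optimal rate and the threshold}

We have shown that, for $\theta\geq2\pi/3$ and $\kappa\geq0$, every sequence satisfies
\begin{equation}\label{affine}
\tfrac12I(t)\geq(1-\epsilon)t-\mu A(t)-\kappa N(t)-K_0 .
\end{equation}
Under the conditions \eqref{c2} this gives $\eta/2\geq1-(\epsilon T+\mu\theta+\kappa)/T=1-g/T$. If $\theta\geq\theta_c$, then $\kappa>0$ for every memory time by (iii), and integration over $\nu$ proves \eqref{main}.

If $\theta<\theta_c$ and $T/\tau$ is small, then $\kappa<0$. By \eqref{ray}, the periodic train with parameters $(\lambda\theta,\lambda T)$ has a lower rate when $\lambda$ is slightly larger than $1$. It also satisfies \eqref{c2}, so the threshold $\theta_c$ is sharp.

\subsection{Example 3: Limited pulse area}

Finally we drop the restriction on the number of pulses and keep only
\begin{equation}\label{c3}
\limsup_{t\to\infty}A(t)/t\leq\Omega_R .
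\end{equation}
This is a natural constraint for Raman-driven qubits, where the probability of photon scattering is proportional to the pulse area \cite{Ozeri}. A continuous field $\frac12(h_1\sigma^1+h_2\sigma^2)$ may now be added to \eqref{H}. It contributes $\int(h_1^2+h_2^2)^{1/2}dt'$ to $A(t)$.

For periodic trains with $T=\theta/\Omega_R$, Eq.~\eqref{ray} gives
\begin{equation}\label{stat}
\theta\frac{d}{d\theta}\per(\theta,\theta/\Omega_R)=\frac2T\int\tau^2\kappa(\theta,T/\tau)\,\nu(d\tau).
\end{equation}
By (iii), the minimum is attained at an angle $\theta_*\in(\theta_b,\theta_c)$ and is strictly below the value at $\theta=\pi$. By Example 1, no other arrangement of $\pi$ pulses improves on the latter value. Hence $\pi$ pulses are never optimal under \eqref{c3}. Put $T_*=\theta_*/\Omega_R$.

\subsubsection{The case of flip angles not smaller than $\pi/2$}

\emph{Every kick sequence satisfying \eqref{c3} with all $\theta_k\geq\pi/2$ obeys $\eta\geq\per(\theta_*,T_*)$.}

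Let $\Phi(t)=\sum_{t_k\leq t}\varphi(\theta_k)\leq3A(t)/(2\pi)$. Choose a sequence of times along which $I(t)/t\to\eta$ and $\Phi(t)/t$ has a limit $\bar\Phi$. For each $\tau$ take the tangent plane at $(\theta_*,T_*/\tau)$, and combine \eqref{master}, \eqref{G} and \eqref{Ghat}. Along the chosen times,
\begin{equation}
\liminf\frac{I_\tau(t)}{t}\geq2\tau\left[1-\frac{\tau}{T_*}g\!\left(\theta_*,\frac{T_*}{\tau}\right)\right]
+2\tau^2\kappa\!\left(\theta_*,\frac{T_*}{\tau}\right)\left(\frac1{T_*}-\bar\Phi\right).
\end{equation}
The number $\bar\Phi$ does not depend on $\tau$, and \eqref{stat} vanishes at $\theta_*$. The last term therefore integrates to zero, and Fatou's lemma gives the claim.

\subsubsection{The case of arbitrary control}

\emph{Every control satisfying \eqref{c3}, pulsed or continuous, obeys}
\begin{equation}\label{penta}
\eta\geq0.99\;\per\!\left(\frac{4\pi}{5},\frac{4\pi}{5\Omega_R}\right).
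\end{equation}

Consider one memory time, and let $\theta_\tau$ be its minimizing angle. At that angle $\kappa=0$, so \eqref{affine} holds and does not involve $N(t)$. It extends to continuous fields. Indeed, sampling $\vec n$ on a fine grid gives a kick sequence of area at most $A(t)$, and the corresponding $I(t)$ converges by dominated convergence. Each memory time thus contributes to $\eta$ at least as much as it does under its own best periodic train. In the Appendix we show that this is at least $0.99$ times its contribution at $\theta=4\pi/5$. Integration over $\nu$ proves \eqref{penta}.

As an illustration, take a Lorentzian bath and fast control, $\Omega_R\tau\gg1$. Then
\begin{equation}
\per(\theta,\theta/\Omega_R)\simeq\frac{\gamma(0)}{(\Omega_R\tau)^2}\,\frac{\theta^2}{12}\left(1+3\cot^2\frac\theta2\right).
\end{equation}
The $\theta$-dependent factor is $1$ for continuous driving ($\theta\to0$), $0.822$ for $\pi$ pulses and $0.693$ for $144^\circ$ pulses. At equal area the rate \eqref{SA} is thus lowered by about $16\%$.

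\section{Conclusions}

For flip angles between $\pi/2$ and $\pi$, the Floquet--Markov rate of a periodically kicked TLS is the lowest rate compatible with the given pulse rate and strength. Irregular timing, changes of axis and modulation of the detuning cannot reduce it. The same sequence is optimal for all baths in the class \eqref{bath}, so the memory times need not be known. Above $\theta_c$ it remains optimal when the pulse area may be redistributed among the pulses.

These statements concern the second-order rate, longitudinal coupling and ideal pulses. They do not cover spectral densities with an exponential cutoff, such as the phonon bath of Ref.~\cite{SA}. Two questions within the present model remain open. One is the exact optimum under \eqref{c1} for $\theta<\pi/2$. The other is whether, under \eqref{c3} and for several memory times, weaker pulses or continuous fields can improve on $\per(\theta_*,T_*)$. By \eqref{penta}, any such gain is at most one percent.

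\appendix

\section{Notes on the function $g$}

\emph{Properties (i) and (ii).} Write $c=\cos\theta$, $d=\cosh T$ and $P=2-c^2-cd$. Differentiating \eqref{g} gives
\begin{gather}
g_\theta=\frac{\sin\theta\,(d-1)\sinh T}{(d-c)^2},\qquad g_T=\frac{(1-c)(1-cd)}{(d-c)^2},\qquad
g_{\theta T}=\frac{\sin\theta\,(d-1)(d-2cd+2-c)}{(d-c)^3},\\
g_{TT}=-\frac{(1-c)P\sinh T}{(d-c)^3},\qquad g_{\theta\theta}=-\frac{(d-1)P\sinh T}{(d-c)^3},\\
g_{TT}g_{\theta\theta}-g_{\theta T}^2=\frac{(1-c)(d-1)^2\,[c^2(d+1)-c-1]}{(d-c)^4}.
\end{gather}
Clearly $g_\theta\geq0$. For $c\leq0$ we have $g_{TT}<0<g_T$, and $g_T=1$ at $T=0$. This proves (i). For $c\leq-1/2$ the square bracket exceeds $(2c+1)(c-1)\geq0$, which proves (ii).

\emph{Property (iii).} Put $\beta=\theta/2$, $y=T/2$, and
\begin{equation}
h=\frac Tg=y\coth y+y\tanh y\cot^2\beta,\qquad v=\frac{2y}{\sinh2y}\in(0,1),\qquad m=\frac{y\coth y-1}{y\tanh y}.
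\end{equation}
With $D=\beta\partial_\beta+y\partial_y$ we have $\kappa=g\,Dh/h$. Using $(1-v)\coth^2y=1-vm$, one finds
\begin{equation}
Dh=E\,y\tanh y,\qquad E=E_\infty-v(m-\cot^2\beta),\qquad E_\infty=\frac{1-2\beta\cot\beta}{\sin^2\beta}.
\end{equation}
Thus $\kappa$ has the sign of $E$. Also, $\kappa/T=Dh/h^2$ is bounded for $\beta$ away from zero, which justifies the differentiation under the integral in \eqref{stat}. As $y\to0$ we have $v\to1$ and $m\to1/3$, so $E$ tends to
\begin{equation}\label{E0}
E_0=E_\infty-\frac13+\cot^2\beta=\frac{2\cos\beta}{3\sin^3\beta}\,(\tan\beta+\sin2\beta-3\beta).
\end{equation}
The last factor vanishes at zero and has derivative $\tan^2\beta\,(1-4\cos^2\beta)$. Hence $E_0$ changes sign exactly once, from negative to positive, at $\beta_c=\theta_c/2\approx1.2730$. Since $\beta\cot\beta$ decreases, $E_\infty$ does the same at $\beta_b=\theta_b/2\approx1.1656$. Note that $\cot^2\beta_b<1/5$.

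With $a_j=T^{2j+1}/(2j+1)!$ and sums over $j\geq1$, expansion of the hyperbolic functions gives
\begin{equation}
m-\frac13=\frac{\sum(j-1)a_j}{3y\sinh^2y}>0,\qquad
v\left(m-\frac15\right)=\frac45\,\frac{\sum(4j-3)a_j}{\sum(2^{2j+1}-2)a_j}<\frac2{15}.
\end{equation}
The second inequality holds because $6(4j-3)\leq2^{2j+1}-2$, strictly for $j\geq3$. Consequently,
\begin{equation}\label{Ecomp}
E<E_0\ \text{ if }\cot^2\beta\geq\tfrac13,\qquad E<E_\infty\ \text{ if }\cot^2\beta\leq\tfrac13,\qquad E>E_0\ \text{ if }\cot^2\beta\leq\tfrac15 .
\end{equation}
Together with the limit \eqref{E0}, this proves (iii).

\emph{The angle $4\pi/5$.} For a single memory time, $\per=2\tau(1-1/h)$ and $h-1=y\tanh y\,(m+\cot^2\beta)$. At fixed $\Omega_R$, $y$ is proportional to $\beta$, so
\begin{equation}\label{logd}
\frac{d\ln\per}{d\ln\beta}=\frac{E}{h\,(m+\cot^2\beta)} .
\end{equation}
Let $\beta_\tau=\theta_\tau/2\in(\beta_b,\beta_c)$ and $\beta_5=2\pi/5$. Denote by $L$ the logarithm of the ratio of the rates at $\beta_5$ and at $\beta_\tau$.

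Suppose that $\beta_\tau\leq\beta_5$. On $[\beta_b,\beta_5]$ we have $E_0<0$. Hence $0\leq E_\infty<m-\cot^2\beta$, and $E\leq(1-v)E_\infty$. On this interval also $\cot^2\beta\geq1-2/\sqrt5>1/10$. In powers of $w=\tanh^2y$,
\begin{equation}
y\coth y=\sum_{j\geq0}\frac{w^j}{2j+1},\qquad m\,y\coth y=\sum_{j\geq0}\frac{w^j}{2j+3},\qquad 1-v=\sum_{j\geq1}\frac{2w^j}{4j^2-1}.
\end{equation}
Since $1/(2j+3)\geq2/(4j^2-1)$ for $j\geq2$, we obtain $h(m+\cot^2\beta)-(1-v)\geq\frac{13}{30}(1-w)>0$. The expression \eqref{logd} is therefore at most $E_\infty$. With $\sin^{-2}\beta<6/5$,
\begin{equation}
L\leq\int_{\beta_b}^{\beta_5}E_\infty\frac{d\beta}{\beta}\leq\frac65\left[\ln\frac{\beta}{\sin^2\beta}\right]_{\beta_b}^{\beta_5}<\frac65\ln\frac{1.39}{1.38}<0.009 .
\end{equation}

Suppose instead that $\beta_\tau>\beta_5$. On $[\beta_5,\beta_c]$ both factors in \eqref{E0} decrease in modulus, so \eqref{Ecomp} gives $-E<|E_0(\beta_5)|<0.03$. The denominator in \eqref{logd} exceeds $1/3$. Hence $L<0.09\ln(\beta_c/\beta_5)<0.002$. In both cases $e^{-L}>0.99$.

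\end{document}
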